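\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\B}{{\rm B}}

\begin{document}
\title[Global Brasselet numbers and bifurcation values]{Global Brasselet numbers, bifurcation values and the H\`a--L\^e theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\C^n$ be an algebraic set, with a Whitney stratification adapted to the hyperplanes $x_i=0$ and $x_i=1$, and let $f:X\to\C^k$ be a polynomial map. We prove that $f$ is a stratified locally trivial fibration near a value $c$ if and only if the global Brasselet numbers of the closures of the strata are constant near $c$, and that this is equivalent to Malgrange's condition. Nothing is assumed about the singularities of $X$ or of $f$, at finite distance or at infinity. The result comes from a theorem on singular subvarieties of manifolds with nef logarithmic cotangent bundle, where no auxiliary hyperplanes are needed.
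\end{abstract}

\maketitle

\section{Introduction}

The bifurcation set of a polynomial map is the set of values near which the map is not a locally trivial fibration. Besides critical values, it may contain values which come from singularities at infinity. For a polynomial on $\C^2$, Suzuki \cite{Su} and H\`a and L\^e \cite{HL} proved that a regular value is a bifurcation value exactly when the Euler characteristic of its fibre differs from the generic one.

The known extensions of this theorem restrict the singularities or the dimension of the fibres. Parusi\'nski \cite{Pa} and Siersma and Tib\u{a}r \cite{ST} treated isolated singularities at infinity. N\'emethi and Zaharia \cite{NZ}, Esterov \cite{Es} and Takeuchi \cite{Ta} worked under Newton non-degeneracy conditions. Joi\c{t}a and Tib\u{a}r \cite{JT} treated families of curves with several parameters. In \cite{Ti1}, Tib\u{a}r characterized equisingularity at infinity of affine hypersurfaces by the constancy of polar invariants. These are computed with generic hyperplanes, whose choice depends on the family.

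For singular spaces, the natural substitute for the Euler characteristic is built from MacPherson's local Euler obstruction \cite{M}. Seade, Tib\u{a}r and Verjovsky \cite{STV} introduced the global Euler obstruction $\Eu(X)=\chi(X,\Eu_X)$. In \cite{DG}, Dutertre and Grulha attached to a polynomial $f:X\to\C$ the global Brasselet numbers $\B^X_{f,c}=\chi(f^{-1}(c),\Eu_X)$ and the Brasselet numbers at infinity $\B^{X,\infty}_{f,c}$. Assuming that $f$ has finitely many critical points, they expressed the jumps of $\B^X_{f,c}$ through Morse numbers and $\B^{X,\infty}_{f,c}$, and showed that the latter vanishes for a fibre which is regular at infinity. We study the converse problem: do these numbers detect bifurcation?

There are two difficulties. The contribution of a non-isolated singularity to the jump has no definite sign, and it may be zero. The first difficulty is known to disappear under curvature assumptions. Signed Euler characteristics are non-negative on semi-abelian varieties \cite{FK,Hu}, and more generally when the logarithmic cotangent bundle is nef \cite{LMW,AP}. Codogni and Kr\"amer \cite{CK} proved semicontinuity on abelian varieties. On tori the jump locus, called the Euler discriminant, is studied in \cite{Es,TW,FM}, and Matsubara-Heo \cite{MH} obtained its purity for flat families of local complete intersections. These results leave open the second difficulty, namely singularities that the Euler characteristic does not see. We show that there are none, as soon as the generic Brasselet number is not zero. The tool is the Hodge index inequality of Ross and Toma \cite{RT} for Chern classes, which we apply on the conormal variety.

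In Section 2 we collect what we need about Euler obstructions and nef vector bundles. In Section 3 we define the logarithmic critical set of a family of subvarieties of a manifold $M$. It contains both the critical points and the singularities at infinity.

In Section 4 we express the jump of the global Brasselet number as an intersection number on a divisor lying over this set. In Section 5 we assume that $M$ has nef logarithmic cotangent bundle and that the generic Brasselet number is not zero. We prove that each connected component of the logarithmic critical set contributes at least $1$ to the jump (Theorem \ref{curve}). With several parameters, the critical values form a hypersurface (Theorem \ref{pure}).

In Section 6 we obtain the characterizations of bifurcation values. Theorem \ref{mainnef} concerns singular subvarieties of such manifolds $M$. Corollary \ref{smooth} is the H\`a--L\^e theorem for their smooth subvarieties. It covers, for instance, general affine complete intersections of high degrees whose codimension is at least their dimension, and subvarieties of Siegel modular varieties. Theorem \ref{mainaffine} applies to every algebraic set $X\subset\C^n$ and every polynomial map. It says that, for a stratification adapted to the $2n$ fixed hyperplanes $x_i=0$ and $x_i=1$, stratified triviality, constancy of the Brasselet numbers, Malgrange's condition and $\rho$-regularity are all equivalent. For functions, one integer $\chi(f^{-1}(c),\alpha)$ decides the question, where the constructible function $\alpha$ does not depend on $f$ (Corollary \ref{one}).

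On $\C^n$, what we determine is the stratified bifurcation set. It contains the ordinary bifurcation set and may be larger. The ordinary one cannot be read from the Euler characteristics of the fibres (Remark \ref{sharp}).

\section{Prerequisites on Euler obstructions and nef vector bundles}

All varieties are complex and quasi-projective, and manifolds are connected. Our Whitney stratifications are finite, and their strata are smooth irreducible locally closed subvarieties. We omit pull-backs of bundles and of cohomology classes from the notation.

\subsection{Global Brasselet numbers}
We use the notation of \cite{DG}. If $\alpha=\sum m_i{\bf 1}_{Y_i}$ is a constructible function, then $\chi(W,\alpha)=\sum m_i\chi(W\cap Y_i)$. If $\mathcal V$ is a Whitney stratification of $X$, the functions $\Eu_{\overline V}$, $V\in\mathcal V$, form a basis of the group of functions $X\to\mathbb Z$ that are constant on the strata. If a submanifold $T$ of the ambient space is transversal to a Whitney stratification of an irreducible variety $Z$, then $\Eu_{Z\cap T}$ is the restriction of $\Eu_Z$ (see \cite{Du}).

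Let $f:Z\to S$ be a morphism, with $Z$ irreducible. The global Brasselet number
$$\B^Z_{f,c}=\chi(f^{-1}(c),\Eu_Z)$$
is a constructible function of $c\in S$.

\begin{definition}
{\rm We denote by $\beta(Z)$ the value of $\B^Z_{f,c}$ at a general point $c$ of $\overline{f(Z)}$.}
\end{definition}

A general non-empty fibre is a transversal slice of $Z$. Hence $\beta(Z)$ is the sum of the global Euler obstructions of the irreducible components of such a fibre. These components all have the same dimension.

\subsection{The logarithmic index formula}
Let $\overline Y$ be a projective manifold, $D$ a simple normal crossing divisor, $Y=\overline Y\setminus D$ and $W=\Omega^1_{\overline Y}(\log D)$. For a closed irreducible subvariety $Z\subset Y$, we denote by $T^*_Z\subset T^*Y$ the closure of the conormal bundle of $Z_{\rm reg}$.

\begin{theorem}[\cite{WZ}, and \cite{MRWW}, Theorem 1.1]\label{index}
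The intersection number of the zero section of $W$ with the closure of $T^*_Z$ in $W$ is $(-1)^{\dim Z}\Eu(Z)$.
\end{theorem}

Suppose that $Z\neq Y$. Let $\Gamma$ be a projective manifold with a birational morphism onto the variety of lines in this closure, and let $N\subset W$ be the tautological line bundle on $\Gamma$. The intersection of a cone with the zero section is computed by its Segre class (\cite{Fu}, Chapter 4), so that
\begin{equation}\label{indexeq}
(-1)^{\dim Z}\Eu(Z)=\int_\Gamma \frac{c(W)}{1+c_1(N)}.
\end{equation}

\subsection{Nef vector bundles}
Pull-backs, quotients and extensions of nef bundles are nef \cite{La}.

\begin{theorem}[\cite{FL,DPS}]\label{FL}
On an irreducible projective variety, the product of a Schur class of a nef vector bundle $Q$ with the complementary number of nef divisor classes has non-negative degree. This applies to $c_j(Q)$ and to $c_1(Q)c_j(Q)-c_{j+1}(Q)$.
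\end{theorem}

\begin{corollary}\label{lower}
Let $\Gamma$ be a projective manifold of dimension $q+r$. Let $Q$ be a nef bundle, $H$ a nef class and $A$ an ample class on $\Gamma$. If $H^rc_q(Q)>0$, then $H^rc_j(Q)A^{q-j}>0$ for $0\le j\le q$.
\end{corollary}
\begin{proof}
Choose $a>0$ such that $aA-c_1(Q)$ is ample. For $j<q$, Theorem \ref{FL} gives
$$H^rc_{j+1}(Q)A^{q-j-1}\le H^rc_1(Q)c_j(Q)A^{q-j-1}\le a\,H^rc_j(Q)A^{q-j}.$$
We conclude by descending induction on $j$.
\end{proof}

\begin{theorem}[\cite{RT}]\label{RT}
Let $\Gamma$ be a projective manifold of dimension $\ell$, $A$ a very ample class and $Q$ a nef bundle of rank $q$. Let $0\le j\le\min(q,\ell-2)$. For $u,v\in H^{1,1}(\Gamma,\mathbb R)$ set
$$\langle u,v\rangle=u\,v\,c_j(Q)A^{\ell-2-j},\qquad \phi(v)=v\,c_{j+1}(Q)A^{\ell-2-j}.$$
\begin{enumerate}
\item The form $\langle\ ,\ \rangle$ has at most one positive eigenvalue.
\item If $j<q$, then $\langle v,v\rangle\,\phi(A)\le 2\langle v,A\rangle\,\phi(v)$ for all $v$.
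\end{enumerate}
\end{theorem}

For $j=\ell-2$ and ample $\mathbb R$-twisted bundles, this is Proposition 3.1 and Theorem 3.2 of \cite{RT}. To get the statement above, restrict to a general intersection of $\ell-2-j$ members of $|A|$, twist $Q$ by $\epsilon A$, and let $\epsilon$ tend to $0$.

\subsection{Log-nef manifolds}

\begin{definition}
{\rm A manifold $M$ is log-nef if $M=\overline M\setminus\Delta$, where $\overline M$ is a projective manifold, $\Delta$ is a simple normal crossing divisor (possibly empty), and $\Omega^1_{\overline M}(\log\Delta)$ is nef. It is strictly log-nef if moreover $(-1)^{\dim Y}\Eu(Y)>0$ for every closed irreducible subvariety $Y\subset M$.}
\end{definition}

Semi-abelian varieties are log-nef, since they have compactifications with trivial logarithmic cotangent bundle. So are projective manifolds with nef cotangent bundle, and the moduli spaces of principally polarized abelian varieties with a level structure of level at least $3$ (see \cite{AP}). Products of log-nef manifolds are log-nef. Projective manifolds with ample cotangent bundle are strictly log-nef (see \cite{FL,LMW}). They include general complete intersections of high degrees whose codimension is at least their dimension \cite{BD,Xi}. The next lemma produces affine examples.

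\begin{lemma}\label{complement}
If $M$ is log-nef and $D\subset M$ is any hypersurface, then $M\setminus D$ is a closed subvariety of a log-nef manifold.
\end{lemma}
\begin{proof}
Let $\mathcal L=\mathcal O_{\overline M}(\overline D)$, and let $M'$ be the complement of the zero section in $\mathcal L_{|M}$. The canonical section of $\mathcal L$ is a closed embedding of $M\setminus D$ in $M'$. Compactify $M'$ by $\mathbb P(\mathcal O\oplus\mathcal L)$. The logarithmic cotangent bundle of this compactification is an extension of a trivial line bundle by $\Omega^1_{\overline M}(\log\Delta)$, so it is nef.
\end{proof}

\begin{lemma}\label{cell}
The manifold $(\C\setminus\{0,1\})^m$ is strictly log-nef.
\end{lemma}
\begin{proof}
On $(\mathbb P^1)^m$, the logarithmic cotangent bundle is the sum of the pull-backs of $\mathcal O_{\mathbb P^1}(1)$, so it is nef. The functions $x_i$ and $x_i-1$ give a closed embedding in $(\C^*)^{2m}$. Let $Y$ be a closed irreducible subvariety of dimension $e>0$. By Theorem \ref{index} applied to this torus, $(-1)^e\Eu(Y)$ is the number of zeros on $Y_{\rm reg}$ of a general linear combination of the forms $dx_i/x_i$ and $dx_i/(x_i-1)$. Take $a\in Y_{\rm reg}$. We may assume that $x_1,\ldots,x_e$ are local coordinates on $Y$ at $a$. Then
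$$\sum_{i=1}^e\frac{(x_i-a_i)\,dx_i}{x_i(x_i-1)}$$
is such a combination, and it has a non-degenerate zero at $a$. All nearby combinations therefore have a zero on $Y_{\rm reg}$.
\end{proof}

\section{Logarithmic regularity at infinity}

Let $Y$ and $S$ be algebraic manifolds, with $\dim S=k\ge1$. We consider closed subvarieties of $Y\times S$, and we always denote by $f$ their projection to $S$. A map defined on a closed subvariety of $Y$ is treated through its graph. A covector on $Y\times S$ is written $(\xi,\tau)$, with $\xi\in T^*Y$ and $\tau\in T^*S$. We fix a Hermitian metric on $S$.

A control function on $Y$ is a smooth semi-algebraic function $\rho:Y\to\,]0,+\infty[$ whose sublevel sets $\{\rho\le R\}$ are compact.

\begin{definition}
{\rm Let $X\subset Y\times S$ be a closed subvariety with a Whitney stratification $\mathcal V$, and let $c\in S$.

We say that $f$ is stratified trivial at $c$ if there are a neighbourhood $U$ of $c$ and a homeomorphism $f^{-1}(U)\to f^{-1}(c)\times U$ over $U$ which maps $V\cap f^{-1}(U)$ onto $(V\cap f^{-1}(c))\times U$ for each $V\in\mathcal V$. The other values form the stratified bifurcation set.

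We say that $f$ is $\rho$-regular over $c$ if there are a neighbourhood $U$ of $c$ and a number $R$ such that, for each $V\in\mathcal V$, the map $f$ is a submersion on $V\cap f^{-1}(U)$ and the map $(\rho,f)$ is a submersion on $V\cap f^{-1}(U)\cap\{\rho>R\}$.}
\end{definition}

The next two lemmas are standard (compare \cite{Ti2}).

\begin{lemma}\label{trivial}
If $f$ is $\rho$-regular over $c$, then it is stratified trivial at $c$. If there is only one stratum, the trivialization can be chosen $C^\infty$.
\end{lemma}
\begin{proof}
Take for $U$ a ball, fix $R'>R$, and work in $f^{-1}(U)$. The sets $V\cap\{\rho<R'\}$ and $V\cap\{\rho=R'\}$ form a Whitney stratification of $\{\rho\le R'\}$, on which $f$ is a proper stratified submersion. By the first isotopy lemma \cite{GM}, $f$ is trivial on $\{\rho\le R'\}$, compatibly with these strata. The same lemma applies to $(\rho,f)$ over $]R,+\infty[\,\times U$. It gives a stratum preserving homeomorphism over $U$ from $\{\rho\ge R'\}$ to $\{\rho=R'\}\times[R',+\infty[$, equal to the identity on $\{\rho=R'\}$. We extend the first trivialization along this product. If there is one stratum, we lift the constant vector fields of $U$ to smooth vector fields that annihilate $\rho$ on $\{\rho\ge R'\}$, and we integrate them.
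\end{proof}

Since $d\log\rho=2\,{\rm Re}\,\partial\log\rho$, at a point where $f_{|V}$ is a submersion, the map $(\rho,f)_{|V}$ fails to be a submersion if and only if some covector $(\partial\log\rho,\tau)$ is conormal to $V$.

\begin{lemma}\label{arc}
Let $Z\subset Y\times S$ be closed and irreducible, and let $\mathcal C$ be a semi-algebraic subset of $T^*_Z$ consisting of covectors of the form $(\partial\log\rho,\tau)$. If $|\tau|$ is bounded on $\mathcal C$ over a neighbourhood of $c$, then $\rho$ is bounded on $\mathcal C$ over a smaller neighbourhood.
\end{lemma}
\begin{proof}
Otherwise the curve selection lemma gives a semi-algebraic arc in $\mathcal C$ along which $\rho\to+\infty$ and $f\to c$. After shortening it, its projection $\gamma$ to $Z$ is $C^1$ and lies in one stratum of a Whitney stratification of $Z$. By Whitney's condition (a), the covectors of the arc annihilate $\gamma'$. Hence $|(\log\rho\circ\gamma)'|\le\kappa\,|(f\circ\gamma)'|$ for some constant $\kappa$. The convergent semi-algebraic arc $f\circ\gamma$ has finite length, so $\rho\circ\gamma$ is bounded, a contradiction.
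\end{proof}

From now on $M=\overline M\setminus\Delta$, where $\overline M$ is a projective manifold of dimension $m$ and $\Delta$ is a simple normal crossing divisor. We put $\Omega=\Omega^1_{\overline M}(\log\Delta)$ and fix a Hermitian metric $|\cdot|_\Omega$ on it.

\begin{definition}
{\rm Let $Z\subset M\times S$ be closed and irreducible. The logarithmic critical set $\Sigma(Z)$ is the set of points of $\overline M\times S$ at which the closure of $T^*_Z$ in $\Omega\oplus T^*S$ contains a covector $(0,\tau)$ with $\tau\ne0$. We denote by $K(Z)$ its image in $S$, and by $\Sigma_c(Z)$ its part over $c$.}
\end{definition}

Both $\Sigma(Z)$ and $K(Z)$ are closed algebraic sets. If $Z$ does not dominate $S$, then $K(Z)=\overline{f(Z)}$. If $Z=M\times S$, then $K(Z)=\emptyset$. Suppose that $c\notin K(Z)$. Since $\overline M$ is compact, there are a neighbourhood $U$ of $c$ and a constant $\kappa$ such that
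\begin{equation}\label{logmal}
|\tau|\le\kappa\,|\xi|_\Omega\quad\hbox{for all }(\xi,\tau)\in T^*_Z\hbox{ over }U.
\end{equation}

We choose a control function on $M$ as follows. Write $\mathcal O(\Delta)$ as a difference of two very ample line bundles, and give it the quotient of their Fubini--Study metrics. Let $s$ be its canonical section and put $\rho_M=|s|^{-2}$. Locally $\rho_M$ is the product of $|y_1\cdots y_l|^{-2}$ and a smooth positive function, where $y_1\cdots y_l$ is an equation of $\Delta$. So $\partial\log\rho_M$ is a smooth section of $\Omega$ on $\overline M$, and in particular it is bounded.

\section{Global Brasselet numbers and the critical divisor}

In this section $Z\subsetneq M\times S$ is a closed irreducible subvariety of dimension $d$ which dominates $S$. No positivity is assumed. We fix a projective manifold $\overline S$ containing $S$ as a dense open set.

Let $\Lambda$ be the variety of lines in the closure of $T^*_Z$ in $\Omega\oplus T^*\overline S$. It is projective and irreducible, of dimension $m+k-1$. Let $N$ be its tautological line bundle. The projection $N\to\Omega$ is not identically zero, because $f$ is generically a submersion on $Z$. Let $\Gamma\to\Lambda$ be any birational morphism from a projective manifold on which the zero scheme of $N\to\Omega$ is a divisor $E$. We call $E$ the critical divisor. The line bundle $L=N(E)$ is a subbundle of $\Omega$, and we have on $\Gamma$ an exact sequence of vector bundles
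\begin{equation}\label{seq}
0\to L\to\Omega\to Q\to0,\qquad {\rm rank}\,Q=m-1.
\end{equation}
Let $p:\Gamma\to\overline S$ be the projection. On the support of $E$, the bundle $N$ is a subbundle of $p^*T^*\overline S$. Over $S$, the image of this support in $\overline M\times S$ is $\Sigma(Z)$.

\begin{lemma}\label{taut}
Let $D$ be an irreducible component of $E$, with multiplicity $e$.
\begin{enumerate}
\item At a general point of $D$, the line $N$ is conormal to $p(D)$. In particular $p(D)\ne\overline S$.
\item If $k=1$, then $e$ is at most the multiplicity of $D$ in its fibre of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a general point of $D$, take local coordinates in which $D=\{y=0\}$. The preimage of $\Delta$ is locally contained in $D$. A generator of $N$ has the form $(y^e\xi,\tau)$, where $\xi$ generates $L$ and $\tau$ does not vanish. Pull $\xi$ and $\tau$ back to $1$-forms on $\Gamma$. Then $\xi$ becomes $a\,dy/y+\eta$, with $a$ and $\eta$ holomorphic. Since $(y^e\xi,\tau)$ is conormal to $Z$ on a dense set, we have the equality of $1$-forms
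$$p^*\tau=-y^{e-1}a\,dy-y^e\eta .$$
The right-hand side vanishes on vectors tangent to $D$, which gives (1).

If $k=1$, let $t$ be a local coordinate centred at $p(D)$. Write $t\circ p=y^\nu u$ and $\tau=\lambda\,dt$, where $u$ and $\lambda$ are units. Evaluating both sides on $y\,\partial/\partial y$, we get a function of order exactly $\nu$ along $D$ on the left, and of order at least $e$ on the right.
\end{proof}

When $k=1$, we denote by $F_c$ the divisor $p^*(c)$ and by $E_c$ the part of $E$ over $c$. The lemma says that $E=\sum_{c\in\overline S}E_c$ and that $0\le E_c\le F_c$. The following formula is a logarithmic and singular counterpart of the formulas for generalized Milnor numbers obtained by blowing up the Jacobian ideal (see \cite{PP}).

\begin{proposition}\label{jump}
If $k=1$, then for every $c\in S$ we have
$$(-1)^{d-1}\B^Z_{f,c}=(F_c-E_c)\cdot c_{m-1}(Q).$$
In particular $(-1)^{d-1}\beta(Z)=F_c\cdot c_{m-1}(Q)$.
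\end{proposition}
\begin{proof}
We have $\B^Z_{f,c}=\Eu(Z)-\Eu(Z\setminus f^{-1}(c))$, and we compute both terms with (\ref{indexeq}). Let $T=\overline S\setminus S$. The logarithmic cotangent bundles of $M\times S$ and of $M\times(S\setminus\{c\})$ are
$$W=\Omega\oplus\Omega^1_{\overline S}(T),\qquad W'=\Omega\oplus\Omega^1_{\overline S}(T+c),$$
and $c(W')=c(W)(1+F_c)$. After blowing up $\Gamma$ over $T$, which does not affect the formula, the restriction of $N$ to $p^{-1}(S)$ extends to a subbundle $N_1\subset W$.

Near a point of $F_c$, the bundle $N_1$ is generated by $(\epsilon\xi,\lambda\,dt)$, where $\epsilon$ is an equation of $E_c$, $\xi$ generates $L$, and $t$ is a coordinate centred at $c$. Since $E_c\le F_c$, the function $t/\epsilon$ is holomorphic. Thus
$$\epsilon^{-1}(\epsilon\xi,\lambda\,dt)=\Big(\xi,\ \frac{\lambda t}{\epsilon}\,\frac{dt}{t}\Big)$$
is a nowhere vanishing holomorphic section of $W'$. So the tautological subbundle of $W'$ is $N_1(E_c)$. Put $\nu=c_1(N_1)$ and $\nu'=\nu+E_c$. We obtain
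\begin{align*}
(-1)^d\B^Z_{f,c}&=\int_\Gamma c(W)\Big(\frac1{1+\nu}-\frac{1+F_c}{1+\nu'}\Big)\\
&=\int_{E_c}\frac{c(W)}{(1+\nu)(1+\nu')}-\int_{F_c}\frac{c(W)}{1+\nu'}.
\end{align*}
On the support of $F_c$ we have $c(W)=c(\Omega)$ and $\nu'=c_1(L)$, so that $c(W)/(1+\nu')=c(Q)$. On the support of $E_c$, the bundle $N_1$ is the pull-back of the line $T^*_cS$, so that $\nu=0$. This proves the formula. The last assertion holds because $E_c=0$ for general $c$ and the divisors $F_c$ are numerically equivalent.
\end{proof}

For larger $k$ we reduce to curves. Embed $\overline S$ in a projective space, and let $H$ be the pull-back to $\Gamma$ of the hyperplane class.

\begin{lemma}\label{slice}
Let $\overline C$ be a general linear section of $\overline S$ of dimension one. Put $C=\overline C\cap S$ and $Z_C=Z\cap(M\times C)$. Then $Z_C$ is irreducible, $K(Z_C)=K(Z)\cap C$, and $\B^{Z_C}_{f,c}=\B^Z_{f,c}$ for all $c\in C$. Moreover
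$$H^k\,c_{m-1}(Q)=(-1)^{d-k}\beta(Z)\deg\overline S.$$
\end{lemma}
\begin{proof}
By Bertini's theorems, $Z_C$ is irreducible, $\Gamma_C=p^{-1}(\overline C)$ is a manifold not contained in $E$, and $M\times C$ is transversal to a Whitney stratification of $Z$. The transversality gives the equality of the Brasselet numbers. It also shows that, along $Z_{\rm reg}\cap Z_C$, restricting $\tau$ to $TC$ identifies the conormal spaces of $Z$ in $M\times S$ with those of $Z_C$ in $M\times C$. So $\Gamma_C$ is birational to the variety $\Lambda$ attached to $Z_C$.

We claim that $N\to\Omega\oplus T^*\overline C$ vanishes nowhere on $\Gamma_C$. This is clear outside $E$. If a component $D$ of $E$ meets $\Gamma_C$, then $p(D)$ is a hypersurface, which $\overline C$ meets transversally and at smooth points. By Lemma \ref{taut} and continuity, $N$ is the conormal line of $p(D)$ at each point of $D$ over a smooth point of $p(D)$. This line does not annihilate $T\overline C$, and the claim follows.

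We may therefore use $\Gamma_C$ in the construction for $Z_C$, and the resulting $N$, $E$, $L$ and $Q$ are the restrictions of those of $\Gamma$. This gives $K(Z_C)=K(Z)\cap C$. The last formula is Proposition \ref{jump} for $Z_C$.
\end{proof}

\section{Positivity of the critical divisor}

If $\Omega$ is nef, then so is $Q$, and each component of $E_c$ gives a non-negative contribution in Proposition \ref{jump}. Theorem \ref{FL} does not prevent all of these contributions from being zero. The next proposition does.

\begin{proposition}\label{key}
Let $\Gamma$ be a projective manifold of dimension $\ell=q+r$, with $r\ge1$. Let $0\to L\to\mathcal E\to Q\to0$ be an exact sequence of vector bundles, where $L$ has rank $1$, $Q$ has rank $q$, and $\mathcal E$ is nef. Let $H$ be a nef class such that $H^rc_q(Q)>0$. Let $G\ne0$ be an effective divisor such that, on each irreducible component of $G$, the class $H$ is numerically trivial and the class $G-c_1(L)$ is nef. Then $r=1$ and $G\cdot c_q(Q)>0$.
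\end{proposition}
\begin{proof}
Choose a very ample class $A$ such that $A-H$ is nef, and put
$$g_j=G\,c_j(Q)A^{\ell-1-j},\qquad 0\le j\le\ell-1.$$
These numbers are non-negative, and $g_0>0$. Suppose that the conclusion fails. Then $g_{\ell-1}=0$: if $r=1$ this is our supposition, and if $r\ge2$ it holds because $Q$ has rank less than $\ell-1$. So there is $j\le\ell-2$ such that
$$g_j>0\quad\hbox{and}\quad g_{j+1}=0.$$
Necessarily $j\le q$. We use the forms $\langle\ ,\ \rangle$ and $\phi$ of Theorem \ref{RT} for this $j$. We have
$$\langle G,A\rangle=g_j>0,\qquad \langle G,H\rangle=0,\qquad \phi(G)=g_{j+1}=0.$$
The exact sequence gives $c_1(L)c_j(Q)=c_{j+1}(\mathcal E)-c_{j+1}(Q)$. Applying Theorem \ref{FL} on the components of $G$, first to $Q$ and $G-c_1(L)$ and then to $\mathcal E$, we find
\begin{equation}\label{square}
\langle G,G\rangle\ge\langle G,c_1(L)\rangle=G\,c_{j+1}(\mathcal E)A^{\ell-2-j}-g_{j+1}\ge0.
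\end{equation}

Assume first that $j<q$. Since $A-H$ is nef, Theorem \ref{FL} and Corollary \ref{lower} give
$$\phi(H)\ge H^rc_{j+1}(Q)A^{q-j-1}>0.$$
Let $v=G-\epsilon H$ with $\epsilon>0$ small. Then
$$\langle v,v\rangle=\langle G,G\rangle+\epsilon^2\langle H,H\rangle\ge0,\qquad\langle v,A\rangle>0,\qquad\phi(v)=-\epsilon\phi(H)<0.$$
As $\phi(A)\ge0$, this contradicts Theorem \ref{RT} (2).

Assume now that $j=q$. Then $r\ge2$, and $\langle H,H\rangle\ge H^rc_q(Q)>0$. By Theorem \ref{RT} (1), the form is negative semi-definite on $H^\perp$. The class $G$ lies in $H^\perp$, so (\ref{square}) forces it to be orthogonal to all of $H^\perp$. Being also orthogonal to $H$, it is orthogonal to every class. This contradicts $\langle G,A\rangle>0$.
\end{proof}

In the rest of this section $M$ is log-nef, and $\overline M$ is chosen so that $\Omega$ is nef.

\begin{theorem}\label{curve}
Let $S$ be a curve, and let $Z\subset M\times S$ be a closed irreducible subvariety of dimension $d$ which dominates $S$. For every $c\in S$ we have
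$$0\le(-1)^{d-1}\B^Z_{f,c}\le(-1)^{d-1}\beta(Z).$$
If $\beta(Z)\neq0$, then $|\beta(Z)|-|\B^Z_{f,c}|$ is at least the number of connected components of $\Sigma_c(Z)$, and
$$K(Z)=\{c\in S\ |\ \B^Z_{f,c}\ne\beta(Z)\}.$$
\end{theorem}
\begin{proof}
If $Z=M\times S$, this follows from $(-1)^m\chi(M)=c_m(\Omega)\ge0$. Otherwise the inequalities follow from Proposition \ref{jump} and Theorem \ref{FL}, because $E_c$ and $F_c-E_c$ are effective. We also get
$$|\beta(Z)|-|\B^Z_{f,c}|=E_c\cdot c_{m-1}(Q),$$
which is zero if $c\notin K(Z)$.

Let $G$ be the part of $E_c$ lying over one connected component of $\Sigma_c(Z)$. It is not zero, and it is disjoint from $E-G$. On its support, $G-c_1(L)$ is therefore equal to $-c_1(N)$. This class is nef there, since $N$ is a subbundle of the trivial bundle with fibre $T^*_cS$. If $\beta(Z)\ne0$, then $H\,c_{m-1}(Q)>0$, and Proposition \ref{key} applied to (\ref{seq}) gives $G\cdot c_{m-1}(Q)\ge1$.
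\end{proof}

\begin{remark}\label{vertical}
{\rm Let $S$ be a curve and let $Z$ be contained in a fibre $M\times\{a\}$. Then $K(Z)=\{a\}$, $\B^Z_{f,c}=0$ for $c\neq a$, and $\B^Z_{f,a}=\beta(Z)=\Eu(Z)$. By Theorems \ref{index} and \ref{FL}, $(-1)^d\Eu(Z)\ge0$. Hence the following holds for every $Z$ with $\beta(Z)\neq0$, dominant or not: the number $(-1)^{d-1}\B^Z_{f,c}$ is at most its value at a general point of $S$, and it is smaller exactly when $c\in K(Z)$.}
\end{remark}

\begin{theorem}\label{pure}
Let $S$ have any dimension $k$, and let $Z\subset M\times S$ be a closed irreducible subvariety with $\beta(Z)\ne0$. Then the function $c\mapsto\B^Z_{f,c}$ is not constant near any point of $K(Z)$. If $Z$ dominates $S$, then $K(Z)$ is empty or of pure codimension one.
\end{theorem}
\begin{proof}
If $Z$ does not dominate $S$, the function is zero on a dense subset of $S$, and it is not zero on a dense subset of $K(Z)=\overline{f(Z)}$. So we may assume that $Z$ dominates $S$ and that $Z\ne M\times S$. By Lemma \ref{slice} and Theorem \ref{FL}, $H^kc_{m-1}(Q)>0$.

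Let $K'$ be an irreducible component of $K(Z)$. Its codimension $r$ is at least $1$, by Lemma \ref{taut}. Let $P$ be a general linear section of $\overline S$ of dimension $r$. It meets $K'$ at a point $c$ which is isolated in $P\cap K(Z)$. The preimage $\Gamma_P=p^{-1}(P)$ is a projective manifold of dimension $m-1+r$, on which $H^rc_{m-1}(Q)>0$. Let $G$ be the part of the divisor $E_{|\Gamma_P}$ lying over $c$. It is not zero, and it is disjoint from the rest of $E_{|\Gamma_P}$. As before, $G-c_1(L)=-c_1(N)$ on its support, and this class is nef there because $N$ is a subbundle of a trivial bundle. Proposition \ref{key} gives $r=1$.

Now apply Theorem \ref{curve} to the slices $Z_C$ of Lemma \ref{slice}. We get $\B^Z_{f,c}\ne\beta(Z)$ for all $c\in K'\cap C$. As $C$ varies, these points fill a Zariski dense subset of $K'$. By constructibility, $\B^Z_{f,c}\neq\beta(Z)$ on a non-empty Zariski open subset of $K'$, which is dense in $K'$ for the usual topology.
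\end{proof}

We can now give a converse to Lemma 4.4 of \cite{DG}, with regularity at infinity taken in the logarithmic sense.

\begin{corollary}\label{infinity}
Let $X$ be an irreducible affine variety of dimension $d\ge1$, closed in a log-nef manifold $M$. Let $f:X\to\C$ be a polynomial function with finitely many stratified critical points, and assume that $\beta(X)\neq0$. Then $(-1)^{d-1}\B^{X,\infty}_{f,c}\ge0$ for all $c$, with equality if and only if $\Sigma_c(X)$ does not meet $\Delta\times\{c\}$.
\end{corollary}
\begin{proof}
For a critical point $x$, let $n_x$ be the number of critical points on $X_{\rm reg}$, near $x$, of a Morsification of $f$. Corollary 5.11 of \cite{DG} states that
$$(-1)^{d-1}\big(\beta(X)-\B^X_{f,c}\big)=\sum_{f(x)=c}n_x+(-1)^{d-1}\B^{X,\infty}_{f,c}.$$
By Whitney's condition (a), the points of $\Sigma_c(X)$ outside $\Delta\times\{c\}$ are stratified critical points. So $E_c$ is the disjoint sum of divisors $E_x$ lying over these points and of a divisor $E_\infty$ lying over $\Delta$.

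Take local coordinates on $M$ at a critical point $x$. In the chart $\tau=dt$ of $\Lambda$, the components of $\xi$ define a map to $\C^m$ which has at most one zero near $x$. A fibre over a small general $\xi$ consists of the critical points on $X_{\rm reg}$ of the sum of $f$ and the linear form $\xi$. So the local degree of this map is $n_x$. This degree is the multiplicity of the ideal generated by the components of $\xi$, that is $E_x\cdot(-E_x)^{m-1}$. On the support of $E_x$ the bundles $\Omega$ and $N$ are trivial, so $c(Q)=1/(1+E_x)$. Hence $n_x=E_x\cdot c_{m-1}(Q)$.

By Proposition \ref{jump}, it follows that $(-1)^{d-1}\B^{X,\infty}_{f,c}=E_\infty\cdot c_{m-1}(Q)$. By the proof of Theorem \ref{curve}, this is positive unless $E_\infty=0$.
\end{proof}

\section{Global Brasselet numbers and bifurcation values}

We begin with subvarieties of log-nef manifolds.

\begin{theorem}\label{mainnef}
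Let $M$ be log-nef, and let $X\subset M\times S$ be a closed subvariety with a Whitney stratification $\mathcal V$. Assume that $\beta(\overline V)\ne0$ for all $V\in\mathcal V$, which is automatic if $M$ is strictly log-nef. For $c\in S$, the following are equivalent:
\begin{enumerate}
\item $f$ is stratified trivial at $c$;
\item for each $V\in\mathcal V$, $\chi(V\cap f^{-1}(t))$ is constant for $t$ near $c$;
\item for each $V\in\mathcal V$, $\B^{\overline V}_{f,t}$ is constant for $t$ near $c$;
\item $c$ lies in none of the sets $K(\overline V)$;
\item $f$ is $\rho_M$-regular over $c$.
\end{enumerate}
The stratified bifurcation set is the union of a hypersurface, possibly empty, and of the closures of the images of the strata which do not dominate $S$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Conditions (2) and (3) are equivalent, because the functions ${\bf 1}_V$ and the functions $\Eu_{\overline V}$ span the same group. Theorem \ref{pure} shows that (3) implies (4). Assume (4). By (\ref{logmal}), $f$ is a submersion on each stratum over a neighbourhood of $c$. Since $|\partial\log\rho_M|_\Omega$ is bounded, (\ref{logmal}) and Lemma \ref{arc} give (5). Lemma \ref{trivial} shows that (5) implies (1). The last assertion follows from (4) and Theorem \ref{pure}.
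\end{proof}

With a single stratum we get the H\`a--L\^e theorem in its usual form, with no assumption on the critical locus.

\begin{corollary}\label{smooth}
Let $X$ be a smooth irreducible closed subvariety of a log-nef manifold, or of the complement of a hypersurface in a log-nef manifold. Let $f:X\to S$ be a dominant morphism whose general fibre $F$ satisfies $\chi(F)\ne0$. Then $f$ is a locally trivial fibration near $c$, in the $C^0$ or equivalently in the $C^\infty$ sense, if and only if $\chi(f^{-1}(t))$ is constant for $t$ near $c$. The bifurcation set is empty or a hypersurface. If $S$ is a curve, the bifurcation set is
$$\{c\in S\ |\ |\chi(f^{-1}(c))|<|\chi(F)|\}.$$
\end{corollary}
\begin{proof}
We have $\Eu_X={\bf 1}_X$. Use Lemma \ref{complement}, and apply Theorems \ref{mainnef} and \ref{curve} to the graph of $f$.
\end{proof}

We now turn to arbitrary affine algebraic sets. A cell of $\C^n$ is a product of $n$ factors, each of which is $\{0\}$, $\{1\}$ or $\C\setminus\{0,1\}$. We call a Whitney stratification of $X\subset\C^n$ adapted if each stratum $V$ lies in a cell $M_V$, and we then put $Z_V=\overline V\cap M_V$. Every Whitney stratification has an adapted refinement. The cells need not be in general position with respect to $X$ or to any map. We use the control function $\rho(x)=1+|x|^2$, whose levels are the Euclidean spheres.

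\begin{theorem}\label{mainaffine}
Let $X\subset\C^n$ be an algebraic set with an adapted Whitney stratification $\mathcal V$. For every polynomial map $f:X\to\C^k$ and every $c\in\C^k$, the following are equivalent:
\begin{enumerate}
\item $f$ is stratified trivial at $c$;
\item for each $V\in\mathcal V$, $\chi(V\cap f^{-1}(t))$ is constant for $t$ near $c$;
\item for each $V\in\mathcal V$, $\B^{\overline V}_{f,t}$ is constant for $t$ near $c$;
\item Malgrange's condition holds on each stratum: there are $\delta>0$ and a neighbourhood $U$ of $c$ such that
$$(1+|x|)\,\big|\tau\circ d_x(f_{|V})\big|\ge\delta\,|\tau|$$
for all $V\in\mathcal V$, all $x\in V\cap f^{-1}(U)$ and all linear forms $\tau$ on $\C^k$;
\item $f$ is $\rho$-regular over $c$.
\end{enumerate}
The stratified bifurcation set is $\bigcup_{V\in\mathcal V}K(Z_V)$.
\end{theorem}
\begin{proof}
As before, (1) implies (2), and (2) is equivalent to (3). We view each $Z_V$ as a closed subvariety of $M_V\times\C^k$, through the graph of $f$. By Lemma \ref{cell}, $M_V$ is log-nef and $\beta(Z_V)\ne0$.

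Assume (2). The set $Z_V$ is open in $\overline V$ and is a union of strata. So $\Eu_{Z_V}$, extended by zero, is constant on the strata, and $\B^{Z_V}_{f,t}$ is constant near $c$. By Theorem \ref{pure}, $c$ lies in none of the sets $K(Z_V)$.

Assume now that $c$ lies in none of these sets. Let $x\in V$ with $f(x)$ near $c$, and let $\tau$ be a linear form on $\C^k$. Extend $-\tau\circ d_x(f_{|V})$ to a covector $\xi=\sum\xi_i\,dx_i$ on $M_V$ with the same Euclidean norm. Then $(\xi,\tau)$ is conormal to $Z_V$. The forms $dx_i/x_i$ are global sections of the logarithmic cotangent bundle $\Omega$ of the cell, and $\xi=\sum x_i\xi_i\,dx_i/x_i$. Hence $|\xi|_\Omega\le\kappa'(1+|x|)|\xi|$ for some constant $\kappa'$, and (\ref{logmal}) gives (4).

Assume (4). Then $f$ is a submersion on each stratum over $U$. If $(\partial\log\rho,\tau)$ is conormal to the graph of $f_{|V}$ at a point $x$ over $U$, then
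$$\delta|\tau|\le(1+|x|)\,\frac{|x|}{1+|x|^2}\le2.$$
Lemma \ref{arc} gives (5), and Lemma \ref{trivial} shows that (5) implies (1).
\end{proof}

For functions, the signs in Theorem \ref{curve} allow us to add all the conditions together. We put
$$\alpha_{\mathcal V}=\sum_{V\in\mathcal V}(-1)^{\dim V-1}\Eu_{Z_V}.$$
If $X=\C^n$ is stratified by its cells, then $\alpha_{\mathcal V}(x)=(-1)^{\sigma(x)-1}$, where $\sigma(x)$ is the number of coordinates of $x$ which differ from $0$ and $1$.

\begin{corollary}\label{one}
Let $X\subset\C^n$ be an algebraic set with an adapted Whitney stratification $\mathcal V$. For every polynomial $f:X\to\C$ and every $c\in\C$, the integer $\chi(f^{-1}(c),\alpha_{\mathcal V})$ is at most its generic value. Equality holds if and only if $f$ is stratified trivial at $c$.
\end{corollary}
\begin{proof}
This integer is $\sum_V(-1)^{\dim V-1}\B^{Z_V}_{f,c}$. Apply Remark \ref{vertical} to each term, and then the last assertion of Theorem \ref{mainaffine}.
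\end{proof}

The same addition gives a cohomological statement in which only one Euler characteristic appears.

\begin{corollary}\label{perverse}
Let $M$ be strictly log-nef, let $S$ be a curve, and let $\mathcal P$ be an algebraically constructible perverse sheaf of $\mathbb Q$-vector spaces on $M\times S$. The sheaves $R^if_!\mathcal P$ are all locally constant near $c$ if and only if $\chi(M\times\{c\},\mathcal P)$ has its generic value.
\end{corollary}
\begin{proof}
The condition is clearly necessary. The characteristic cycle of $\mathcal P$ is a sum $\sum n_jT^*_{Z_j}$ with $n_j>0$, and its support is the microsupport of $\mathcal P$ (see \cite{KS}). By the local index formula,
$$-\chi(M\times\{c\},\mathcal P)=\sum_j n_j(-1)^{\dim Z_j-1}\B^{Z_j}_{f,c}.$$
If this number has its generic value, then $c$ lies in no $K(Z_j)$, by Remark \ref{vertical}. Apply (\ref{logmal}) and Lemma \ref{arc}. Over a neighbourhood of $c$, the microsupport contains no covector $(0,\tau)$ with $\tau\ne0$, and no covector $(\pm\partial\log\rho_M,\tau)$ at points where $\rho_M$ is large. By the estimate for non-proper direct images (\cite{KS}, Proposition 5.4.17), the microsupport of $Rf_!\mathcal P$ lies in the zero section near $c$.
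\end{proof}

For example, let $X$ be an equidimensional affine local complete intersection with a quasi-finite morphism $g$ to a strictly log-nef manifold, and let $f:X\to\C$ be any polynomial function. The map $(g,f)$ is affine and quasi-finite, so $R(g,f)_!\mathbb Q_X[\dim X]$ is perverse \cite{BBD}. Therefore the sheaves $R^if_!\mathbb Q_X$ are all locally constant near $c$ exactly when $\chi(f^{-1}(c))$ has its generic value.

\begin{remark}\label{sharp}
{\rm The hypotheses of this section cannot be omitted.
\begin{enumerate}
\item The polynomial $x+x^2yz$ on $\C^3$ has no critical point, and all its fibres have Euler characteristic $1$. The fibre over $0$ is the only disconnected one. So Corollary \ref{smooth} fails without the log-nef ambient manifold, and (2) does not imply (1) in Theorem \ref{mainaffine} for a stratification which is not adapted.
\item P\u{a}unescu and Zaharia \cite{PZ} found a component of a polynomial automorphism of $\C^3$ which does not satisfy Malgrange's condition. So (1) does not imply (4) in Theorem \ref{mainaffine} for a stratification which is not adapted.
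\item All the fibres of the function $(x,y)\mapsto(x-1)^2$ on $(\C^*)^2$ have Euler characteristic $0$, although $0$ and $1$ are bifurcation values. So the condition $\beta\ne0$ is needed.
\end{enumerate}}
\end{remark}

\end{document}
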